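# UNWRAPPING THE THICK-THIN DECOMPOSITION

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A hyperbolic surface with short geodesics is a union of collars and thick pieces. A collar is described by the length of its core, while a thick piece is usually described only up to bounded distortion. For example, Rafi [Raf07] showed that on a thick piece, lengths of curves in a quadratic differential metric agree with hyperbolic lengths after rescaling, up to factors depending on the topology. We show that, in an explicit infinite regular cover, both the shape and the topology of the thick pieces disappear. Up to quasiconformal maps with dilatation *close to one*, this cover is classified by a weighted tree.

Two problems motivate this. The first is to find nearly conformal maps between covers of different surfaces. Bowen [Bow04] found such covers with bounded injectivity radius, and Kahn and Markovic [KM15] found finite ones, proving the Ehrenpreis conjecture. Neither theorem provides covers that are regular over both surfaces. Schottky covers are regular, and Shiga [Shi18] showed that they are all quasiconformally equivalent, but his theorem does not give small dilatation.

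The second problem goes back to Gehring and Palka [GP76]. A surface is *$K$-quasiconformally homogeneous* if any point can be sent to any other by a $K$-quasiconformal self-map. Kwakkel and Markovic [KwM11] proved that $K$ is bounded away from $1$ for hyperbolic plane domains that are not simply connected. Whether there is such a bound for all hyperbolic surfaces other than the disk is an open question ([BCMT05], [BCT14]).

Let $X$ be a closed hyperbolic surface with a chosen non-empty set of disjoint short simple closed geodesics. The *collar* of a chosen curve $\gamma$ is the annulus bounded by the two equidistant curves of length $1$. The *thick pieces* are the components of the complement of the collars, with their path metrics. Define the *weight* and the *order* of $\gamma$ by
$$w(\gamma)=\log\frac1{\ell(\gamma)},\qquad n(\gamma)=\Big\lceil \frac1{\ell(\gamma)}\Big\rceil .$$
The *unwrapped cover* $\widehat X$ is the regular cover associated to the normal closure of the elements $\gamma^{n(\gamma)}$. It is a plane domain. The chosen curves lift to closed geodesics of length about $1$, which we call *cores*. Their dual graph is a tree $\mathcal T(X)$, and we give each edge the weight of the curve below it. Our main result is the following.

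**Theorem 1.** *For every $K>1$ there is a constant $C$ with the following property. Let $r\ge1$, and let $X$ and $X'$ be closed surfaces, of any genera, whose thick pieces have diameter at most $r$ and whose chosen curves have weight at least $Cr$.*

1. *If an isomorphism $\Psi\colon\mathcal T(X)\to\mathcal T(X')$ changes each weight by at most $r$, then there is a $K$-quasiconformal homeomorphism $\widehat X\to\widehat X'$. It can be chosen to send $x$ to $x'$, for any points $x$ and $x'$ within distance $r$ of lifted thick pieces that correspond under $\Psi$.*
2. *Conversely, suppose there is a $K'$-quasiconformal homeomorphism $\widehat X\to\widehat X'$ with $K'\le 3/2$. Then some isomorphism $\mathcal T(X)\to\mathcal T(X')$ changes each weight by at most a universal multiple of $r+(K'-1)W$, where $W$ is the largest weight.*

Every vertex of $\mathcal T(X)$ has countably infinite valence, so the hypothesis of (1) is automatic when all weights agree up to $r$. For instance, take two sequences of surfaces, each converging to a stable curve with one node, and let $\ell_k$ and $\ell_k'$ be the lengths of the pinched curves. Their unwrapped covers are $(1+o(1))$-quasiconformally equivalent if and only if $\log\ell_k/\log\ell_k'\to1$. The genera, the twists and the two limits play no role.

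Taking $X=X'$ shows that the theorem of Kwakkel and Markovic fails once an arbitrarily small proportion of the surface is disregarded.

**Corollary 2.** *Let $K>1$, $\theta>0$ and $g\ge2$. There are a closed hyperbolic surface $X$ of genus $g$, a non-simply-connected plane domain $\Omega$ that regularly covers $X$, and a set $U\subset X$ with $\operatorname{area}(U)\ge(1-\theta)\operatorname{area}(X)$, such that any two points of $\Omega$ above $U$ are related by a $K$-quasiconformal self-map of $\Omega$.*

For punctured surfaces no degeneration is needed. If $X$ has finite area and at least one cusp, let $X_N$ be the regular cover associated to the normal closure of the $N$-th powers of the peripheral loops.

**Theorem 3.** *Let $X$ and $X'$ be any two finite-area hyperbolic surfaces with cusps. Then there are $K_N$-quasiconformal homeomorphisms $X_N\to X'_N$ with*
$$K_N=1+O\left(\sqrt{\frac{\log\log N}{\log N}}\right)\qquad(N\to\infty).$$
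*Given compact subsets of $X$ and $X'$, these maps can be chosen, for $N$ large, to send any point above the first set to any point above the second.*

This is a form of the Ehrenpreis theorem in which both covers are regular and are prescribed in advance, but have infinite degree. We do not obtain finite regular covers. We also do not settle the open question on homogeneity, since our maps send cores to cores.

The main step is to carry one packing of the hyperbolic plane by large disks onto another by a nearly isometric diffeomorphism. Separated nets in the hyperbolic plane are known to be bi-Lipschitz equivalent (see [Why99]). Here we need an ambient map whose constant tends to $1$. The assembly of such maps along a tree follows the scheme used by Behrstock and Neumann [BN08] for graph manifolds.

In Section 2 we describe the pieces of $\widehat X$ in terms of packings. Section 3 contains the matching theorem for packings, and Section 4 deduces Theorem 1 and Corollary 2. In the last section we treat punctured surfaces.

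## 2. Unwrapped covers

2.1. **Notation and standard facts.** We write $\mathbb H$ for the hyperbolic plane, $[p,q]$ for a geodesic segment, and $t^+=\max(t,0)$. Constants implied by $O(\cdot)$ are universal.

We use the following facts from hyperbolic geometry without comment. A $2$-bi-Lipschitz homeomorphism $F$ of $\mathbb H$ sends $[p,q]$ to within Hausdorff distance $O(1)$ of $[Fp,Fq]$. If a triangle has an angle of at least $\pi/2$, then the two sides at that angle lie within $O(1)$ of the third. In Fermi coordinates $(s,\rho)$ about a geodesic, where the metric is $d\rho^2+\cosh^2\!\rho\,ds^2$, we have
$$d\big((s,\rho),(s',0)\big)=|s-s'|+|\rho|+O(1).$$
A geodesic crossing a strip $\{s_1\le s\le s_2\}$ of width at least $1$ passes within $O(1)$ of every point $(s,0)$ of the strip.

A $K$-quasiconformal homeomorphism $f$ between hyperbolic surfaces multiplies lengths of closed geodesics by at most $K$ [Wol79], and satisfies [Vuo88, Theorem 11.2]
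$$d(fp,fq)\le K\big(d(p,q)+\log4\big).\tag{1}$$
We also use Ahlfors' lemma [Ahl38]: a conformal metric on $\mathbb H$ that is locally the maximum of finitely many smooth metrics of curvature at most $-1$ is bounded above by the hyperbolic metric.

2.2. **Caps.** Let $Y$ be a component of $X$ cut along the chosen curves. We call its boundary components *sides*. Near a side of length $\ell$ there is a holomorphic coordinate $x+it$, with $x\in\mathbb R/\ell\mathbb Z$, in which the metric is $|dx+i\,dt|/\sin t$. The side is $\{t=\pi/2\}$, and the half-collar is $\{t_0<t\le\pi/2\}$, where $\sin t_0=\ell$. By the collar lemma [Bus92], the larger annuli $\{t_0/2<t\le\pi/2\}$ are embedded and disjoint.

Attach to each side the cylinder $\{t\ge\pi/2\}$, and add a cone point of order $n=\lceil1/\ell\rceil$ at $t=\infty$. The result is a closed hyperbolic orbifold. Identify its universal cover with $\mathbb H$, and let $Z\subset\mathbb H$ be the preimage of the cone points. For $z\in Z$, let $w(z)$ be the weight of its side. Let $U_z$ be the disk about $z$ lying above $\{t>t_0\}$, and let the *cap* $\Delta_z$ be the disk about $z$ lying above $\{t>\pi/2\}$. Put $\lambda=n\ell\in[1,1+\ell]$. Then
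$$\omega=\exp\big(2\pi i(x+it)/\lambda\big)$$
is a holomorphic coordinate on $U_z$, in which $\Delta_z=\{|\omega|<e^{-\pi^2/\lambda}\}$.

The deck group of $\widehat X$ is the fundamental group of a graph of groups, with these orbifold groups as vertex groups and with edge groups $\mathbb Z/n$. Hence $\widehat X$ is made of copies of the surfaces
$$\widehat Y=\mathbb H\setminus\bigcup_{z\in Z}\Delta_z,$$
glued along their boundary circles in the pattern of the Bass–Serre tree $\mathcal T(X)$. In particular, $\widehat X$ is planar, and $\widehat Y$ has infinitely many boundary circles above each side of $Y$.

**Lemma 4.** *The inclusion $\widehat Y\to\mathbb H$ does not increase hyperbolic lengths. There is a universal constant $c$ such that, if the chosen curves are short enough, then for all $z\in Z$,*
$$B(z,w(z)-c)\subset U_z\subset B(z,w(z)+c).$$

*Proof.* Adding the funnels $\{\pi/2\le t<\pi\}$ to $Y$ gives a complete hyperbolic surface that is conformally embedded in the orbifold. The first claim therefore follows from the Schwarz lemma. In the Poincaré metric of the disk above $\{t>t_0/2\}$, the radius of $U_z$ is $\log\coth(\pi t_0/2\lambda)=w(z)+O(1)$. This gives the second inclusion.

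For the first inclusion, consider the density
$$\mu(t)=\frac{2\pi/\lambda}{\sinh\big(2\pi(t+t_0)/\lambda\big)}.$$
In the coordinate $\omega$, it defines the Poincaré metric of the disk $\{t>-t_0\}$. For small $\ell$,
$$\mu(t_0)<\frac1{2\sin t_0}\qquad\text{and}\qquad\mu(3t_0)>\frac1{2\sin 3t_0}.$$
Use one half of the hyperbolic metric on the thick piece, $\mu$ on $\{t\ge3t_0\}$, and the larger of the two in between. Ahlfors' lemma applies to the lift of this metric, so
$$d(z,\partial U_z)\ge\int_{t_0}^\infty\mu\,dt=\log\coth(2\pi t_0/\lambda)=w(z)+O(1).\qquad\square$$

2.3. **Straightening a map near a cap.** Use the disk model of $\mathbb H$ centered at $z$, rotated so that $\omega'(0)>0$. By Lemma 4 and the Schwarz lemma, applied to $\omega$ and to its inverse, $\omega$ tends to the identity locally uniformly as $\ell\to0$. The next lemma makes a nearly conformal map linear in this coordinate.

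**Lemma 5.** *For every $K>1$ there is $\delta>0$ with the following property. Let $f$ be a $(1+\delta)$-quasiconformal embedding of $\{|\omega|<3/4\}$ in $\mathbb C$ with $|f(\omega)-\omega|\le\delta$, and let $|\kappa-1|\le\delta$. Then some $K$-quasiconformal embedding equals $f$ for $|\omega|\ge0.6$ and equals $\kappa\omega$ for $|\omega|\le0.2$.*

*Proof.* Write $f=f_1\circ f_2$, where $f_2$ is the quasiconformal homeomorphism of $\mathbb C$ that fixes $0$ and $1$, has the Beltrami coefficient of $f$ on $\{|\omega|<1/2\}$, and is conformal elsewhere. As $\delta\to0$, both factors tend to the identity locally uniformly. The convergence is smooth where they are conformal: on $\{|\omega|>1/2\}$ for $f_2$, and on $\{|\omega|<0.4\}$ for $f_1$.

Using fixed cutoff functions, change $f_2$ on $\{|\omega|<0.6\}$ so that it is the identity on $\{|\omega|\le0.55\}$. Change $f_1$ on $\{|\omega|<0.3\}$ so that it is $\kappa\omega$ on $\{|\omega|\le0.2\}$. The new maps are $C^1$-close to the identity where they were changed, and their composition is the required map. $\square$

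## 3. Matching of packings

A *packing* is a non-empty set $Z\subset\mathbb H$ with radii $R_z\ge 1$ such that the open balls $B_z=B(z,R_z)$ are disjoint. Only finitely many of the balls meet a given compact set. The *height* of a point $p$ with respect to $z$ is
$$h_z(p)=R_z-d(p,z).$$
A point within distance $t$ of one ball has height at most $t$ with respect to every other center.

**Theorem 6.** *There are universal constants $M$ and $\epsilon_0$ with the following property. Let $0<\epsilon\le\epsilon_0$ and $a\ge\log(1/\epsilon)$. Let $Z$ and $Z'$ be packings with all radii at least $200a/\epsilon^2$, and let $\sim$ be a relation between them. Assume that:*

- *if $z\sim z'$, then $|R_z-R_{z'}|\le a$;*
- *for every $z\in Z$ and every point $q$ outside the balls of $Z'$, there is $z'\sim z$ with $h_{z'}(q)\ge-a$, and the same holds with $Z$ and $Z'$ exchanged.*

*Let $o$ be either a point outside all the balls, or a point of $Z\cap Z'$ with $o\sim o$. Then there is an $e^{M\epsilon}$-bi-Lipschitz diffeomorphism $F$ of $\mathbb H$ that is the identity on $B(o,a/2)$ and satisfies $F(Z)=Z'$ and $z\sim F(z)$ for all $z\in Z$.*

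We match the centers one pair at a time. The partner of a center may be farther away than the center itself, and we make up the difference by stretching at the rate $\epsilon$. The difficulty is that a new pair inherits the discrepancy of an earlier pair and may add $O(a)$ to it. The stretching pays back this loss before the discrepancy can be passed on again.

Throughout this section, $\epsilon_0$ is so small that $M\epsilon\le1/100$ and that $a$ is much larger than every term denoted by $O(1)$.

3.1. **Distortion.** For a diffeomorphism $F$ of $\mathbb H$, put
$$E_F(p)=\log\max\big(\|D_pF\|,\|(D_pF)^{-1}\|\big).$$
Then $E_{F^{-1}}(Fp)=E_F(p)$ and $E_{F\circ G}(p)\le E_F(Gp)+E_G(p)$.

**Lemma 7.** *Suppose that $E_F\le1/100$ and that $E_F(x)=O(e^{-d(x,\Sigma)/4})$ for some set $\Sigma$. Then*
$$|d(Fp,Fq)-d(p,q)|=O\Big(1+\int_{[p,q]}e^{-d(x,\Sigma)/4}\,dx\Big).$$

*Proof.* The map $F$ changes the length of a path $\beta$ by at most $2\int_\beta E_F$. Taking $\beta=[p,q]$ bounds $d(Fp,Fq)$ from above. For the other bound, take $\beta=F^{-1}[Fp,Fq]$. This path stays within $O(1)$ of $[p,q]$ and has length $O(1)$ in every ball of radius $O(1)$. Hence $\int_\beta E_F$ obeys the same estimate. $\square$

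3.2. **Moving one point.** Use Fermi coordinates, and let $p_0=(0,0)$, $z=(L,0)$ and $\sigma=[p_0,z]$.

**Lemma 8.** *Let $z^*$ be a point with $s(z^*)\ge3a$, and suppose that*
$$L\ge2a+\frac{|d(p_0,z^*)-L|+a}{\epsilon}.$$
*There are a number $m=d(p_0,z^*)-L+O(1)$ and a diffeomorphism $G$ of $\mathbb H$, equal to the identity on $\{s\le a\}$, such that $G(z)=z^*$ and the following hold for $p=(s,\rho)$:*

1. *$E_G(p)=O(\epsilon e^{-d(p,\sigma)})$;*
2. *$d(Gp,p_0)\ge a+d(p,\sigma)-O(1)$ if $s\ge a$;*
3. *$d(Gp,z^*)=d(p,z)+m-\psi(s)+O(1)$ if $s\ge0$, where*
$$\psi(s)=\operatorname{sign}(m)\min\big(|m|,\ \epsilon(s-a)^+\big).$$

*Proof.* Use the upper half-plane, with $(s,0)=ie^{a-s}$. Then $\{s\ge a\}$ is the unit half-disk, and $z^*=\xi+i\eta$ has modulus at most $e^{-2a}\le\epsilon^2$. Define $m$ by $\eta=e^{a-L-m}$. Then $d(p_0,z^*)=L+m+O(1)$.

We first stretch along the axis. By smoothing $s+\psi(s)$, choose a function $\phi(s)=s+\psi(s)+O(1)$ that equals $s$ for $s\le a$, equals $s+m$ for $s\ge L$, and satisfies $|\phi'-1|\le\epsilon$ and $\phi''=O(\epsilon)$. Define
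$$S(s,\rho)=(\phi(s),\rho_1),\qquad \sinh\rho_1=\frac{\sinh\rho}{\phi'(s)}.$$
Then $\rho_1=\rho+O(\epsilon)$ and $S(z)=i\eta$. In the orthonormal Fermi frames,
$$DS=\begin{pmatrix}k&0\\[2pt]-\dfrac{\phi''\tanh\rho_1}{\phi'\cosh\rho}&1/k\end{pmatrix},\qquad k^2=\frac{\phi'^2+\sinh^2\rho}{\cosh^2\rho}.$$
So $E_S=O(\epsilon e^{-|\rho|})$ for $a\le s\le L$, and $E_S=0$ elsewhere.

We now move $i\eta$ to $z^*$. Fix a smooth function $\chi_0$ that is supported in $[-1/2,1/2]$ and equals $1$ on $[-1/4,1/4]$. Let $\chi(x,y)=\chi_0(x)\chi_0(y)$ and
$$P(x+iy)=x+\xi\chi+iy(1+\xi\chi_x).$$
This diffeomorphism is supported in the unit half-disk and sends $i\eta$ to $z^*$. Since $\chi_y=O(y)$, its Euclidean derivative is $(1+\xi\chi_x)(I+O(|\xi| y))$. Hence $E_P(p)=O(\epsilon^2e^{-d(p,i)})$. By Lemma 7, $P$ changes all distances by $O(1)$.

Let $G=P\circ S$. For $s\ge a$,
$$d(Sp,i)=\phi(s)-a+|\rho|+O(1)\ge(s-L)^++|\rho|-O(1)\ge d(p,\sigma)-O(1).$$
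This gives the first claim. It also gives the second, because $d(Sp,p_0)=a+d(Sp,i)+O(1)$. Finally,
$$d(Gp,z^*)=|L+m-\phi(s)|+|\rho|+O(1)=|L-s|+|\rho|+m-\psi(s)+O(1),$$
which is the third claim. $\square$

We let $M$ be twice the constant in the first claim of Lemma 8.

3.3. **Partial matchings.** A *stage* consists of finitely many pairs $(v,v')\in Z\times Z'$ with $v\sim v'$, together with a diffeomorphism $F$ that fixes $o$ and sends each $v$ to $v'$. Centers that are not in a pair are called *free*. Free centers always exist, since the hypotheses force $Z$ and $Z'$ to be infinite. Put
$$T=\{o\}\cup\bigcup[o,v],\qquad u(p)=\sup\{h_z(p):z\in Z\text{ free}\},$$
and define $T'$ and $u'$ in the same way using $Z'$. With $b=100a/\epsilon$, we require the following.

- **(A)** $E_F(p)\le M\epsilon\exp\big(-\tfrac12\min\{d(p,T),d(Fp,T')\}\big)$ for all $p$.
- **(B)** $|h_v(p)^+-h_{v'}(Fp)^+|\le b$ for every pair and all $p$.
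- **(C)** $u\le30a$ on $T$, and $u'\le30a$ on $T'$.
- **(D)** For every pair, either $u\le a/2$ on $[o,v]$, or $u'\le a/2$ on $[o,v']$.

These conditions are symmetric under exchanging $Z$ with $Z'$ and $F$ with $F^{-1}$. We start with $F=\mathrm{id}$ and no pairs, or with the single pair $(o,o)$ if $o$ is a center.

At any stage, $F(T)$ is within Hausdorff distance $O(1)$ of $T'$, so (A) gives $E_F(p)=O(e^{-d(p,T)/4})$. Lemma 7, applied to a shortest segment from $p$ to $T$, shows that $d(Fp,T')\le d(p,T)+O(1)$. By symmetry, these two distances differ by $O(1)$. Therefore
$$E_F(p)=O\big(M\epsilon\,e^{-d(p,T)/2}\big).\tag{2}$$

*Proof of Theorem 6.* We show how to add one pair to a stage.

*Step 1: the next center.* Minimize
$$\Phi(p)=d(o,p)+d(o,Fp)$$
over all $p$ with $u(p)\ge0$ or $u'(Fp)\ge0$. By symmetry, we may assume that a minimizer $p_*$ lies in $\overline{B_z}$ for a free $z\in Z$. Let $p_1$ be the first point of $[o,z]$ in $\overline{B_z}$. We claim that
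$$u(p)\le O(1)\quad\text{and}\quad u'(Fp)\le O(1)\qquad\text{for }p\in[o,p_1].\tag{3}$$
Indeed, $[o,p_*]$ passes within $O(1)$ of $p_1$, so $\Phi(p)\le\Phi(p_*)+O(1)$. If $p$ has height $t>0$ in a free ball, move it a distance $t$ towards $o$. It stays in the closed ball, and $\Phi$ drops by at least $t-O(1)$. So $t=O(1)$. The same argument applies to $Fp$.

Take Fermi coordinates about the line through $o$ and $z$, oriented towards $z$ and normalized so that
$$\max\big(s(p_1),\ 1+\max\nolimits_T s\big)=0.$$
Let $p_0=(0,0)$ and $H=\{s\ge0\}$. Either $p_0=p_1$, or all of $[o,p_0]$ lies within $O(1)$ of $T$. By (C), in both cases $p_0\in[p_1,z]$ and
$$0\le h_z(p_0)=d(p_1,p_0)\le31a.\tag{4}$$
Moreover,
$$u'(Fp_0)\le2a.\tag{5}$$
If $h_z(p_0)\le a$, this follows from (3). Otherwise, $p_0$ is within $O(1)$ of a point of some segment $[o,v]$, and $u>a/2$ at that point. Then $u'\le a/2$ on $[o,v']$ by (D), and this segment passes within $O(1)$ of $Fp_0$.

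Since $T\subset\{s\le-1\}$, every geodesic from $T$ to $H$ passes within $O(1)$ of $p_0$. Thus $d(p,T)\ge d(p,p_0)-O(1)$ on the convex set $H$. By (2) and Lemma 7,
$$d(Fp,Fq)=d(p,q)+O(1)\qquad\text{for }p,q\in H.\tag{6}$$
It follows that, for every pair $(v,v')$ and every $p\in H$,
$$\begin{aligned}h_v(p)&=h_v(p_0)-d(p,p_0)+O(1),\\ h_{v'}(Fp)&=h_{v'}(Fp_0)-d(p,p_0)+O(1).\end{aligned}\tag{7}$$
Write $q_s=F(s,0)$ for $s\ge0$. For any $p\in\mathbb H$, the geodesic from $p$ to $(s,0)$ passes within $O(1)$ of $(s(p)^+,0)$. Therefore
$$d(Fp,q_s)=d(Fp,q_{s(p)^+})+|s-s(p)^+|+O(1).\tag{8}$$

*Step 2: its partner.* Let $D$ be the largest value of $h_{v'}(Fp_0)^+$ over all pairs, with $D=0$ if there are none. Since $p_0\in\overline{B_z}$, we have $h_v(p_0)\le0$ for every pair. So (B) gives $D\le b$.

We have $u'(q_D)\le2a$. For $D=0$ this is (5). For $D>0$, equation (7) shows that $q_D$ is within $O(1)$ of a matched ball. It follows that $u'(q_{D+10a})\le12a+O(1)$. Also, by (7), $q_{D+10a}$ lies in no matched ball.

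If $q_{D+10a}$ lies in no ball of $Z'$, let $q=q_{D+10a}$. Otherwise, follow a ray from $q_{D+10a}$ that makes an angle of at least $\pi/2$ both with the direction to $q_D$ and with the direction to the center of the ball. Let $q$ be the point where this ray leaves the ball. In both cases, $q$ is outside the balls of $Z'$ and
$$d(q_{D+10a},q)\le12a+O(1),\qquad d(q_D,q)=10a+d(q_{D+10a},q)+O(1).$$
By (8), the second relation gives $s(F^{-1}q)\ge D+10a-O(1)$.

Choose $z'\sim z$ with $h_{z'}(q)\ge-a$, and put $z^*=F^{-1}z'$. By (7), every matched $v'$ has $h_{v'}(q)\le-10a+O(1)$, so $z'$ is free. Consequently,
$$R_{z'}-2a\le d(q_D,z')\le R_{z'}+23a+O(1).\tag{9}$$
We claim that $s(z^*)\ge D+3a$. If not, $[z^*,F^{-1}q]$ passes within $O(1)$ of $(D+10a,0)$, and (8) and (9) give
$$d(z',q)\ge d(z',q_{D+10a})-O(1)\ge d(z',q_D)+4a-O(1)\ge R_{z'}+2a-O(1).$$
This contradicts the choice of $z'$.

By (6) and (8), we now have $d(p_0,z^*)=D+d(q_D,z')+O(1)$. Let $L=d(p_0,z)=R_z-h_z(p_0)$. By (4) and (9),
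$$-3a-O(1)\le d(p_0,z^*)-L\le b+55a+O(1).$$
Since $L\ge200a/\epsilon^2-31a$, Lemma 8 applies. It provides a map $G$ and a number $m$ with
$$-4a\le m\le b+56a.\tag{10}$$
Add the pair $(z,z')$ and replace $F$ by $F\circ G$. The new map sends $z$ to $z'$ and agrees with $F$ on $\{s\le a\}$, which contains $T$.

*Step 3: conditions (A), (C) and (D).* Condition (A) persists on $\{s\le a\}$, because $T$ and $T'$ have only grown. For $s(p)\ge a$, equation (2) and Lemma 8 give
$$E_{F\circ G}(p)\le O(e^{-a/2})\,M\epsilon\,e^{-d(p,\sigma)/2}+\tfrac12M\epsilon\,e^{-d(p,\sigma)}\le M\epsilon\,e^{-d(p,\sigma)/2}.$$
The segment $\sigma=[p_0,z]$ lies in the new set $T$, so (A) holds.

The functions $u$ and $u'$ can only decrease, so (C) and (D) need to be checked only on the two new segments. Since $z$ is no longer free, (3) gives $u\le O(1)$ on $[o,z]$. This proves (D) and the first half of (C). The segment $[o,z']$ lies within $O(1)$ of the union of four paths.

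- On $F[o,p_1]$, we have $u'\le O(1)$ by (3).
- The path $F[p_1,p_0]$ has length at most $32a$, and $u'\le2a$ at its ends. So $u'\le18a$ on it.
- The path $\{q_s:0<s\le D\}$ is within $O(1)$ of a matched ball by (7). So $u'\le O(1)$ on it.
- The segment $[q_D,z']$ is within $23a+O(1)$ of $B_{z'}$ by (9), and $z'$ is no longer free. So $u'\le23a+O(1)$ on it.

This proves (C).

*Step 4: condition (B).* For an old pair, nothing changes on $\{s\le a\}$. For $s(p)\ge a$, equation (7) gives $h_v(p)<0$ and $h_{v'}(FGp)\le D-a+O(1)\le b$. So (B) persists.

For the new pair, put $\alpha=h_z(p)$ and $\alpha'=h_{z'}(FGp)$. Suppose first that $s(p)\le0$. Then $\alpha\le31a$ by (4). Also, $[p,z^*]$ passes within $O(1)$ of $p_0$, so $\alpha'\le2a+O(1)$ by (5). Both are less than $b$.

Now suppose that $s=s(p)\ge0$. By (6) and Lemma 8,
$$\alpha-\alpha'=R_z-R_{z'}+m-\psi(s)+O(1).$$
Since $m-\psi(s)\ge\min(m,0)$, equation (10) gives $\alpha'-\alpha\le6a$. For the other inequality there are two cases. If $s\le a+60a/\epsilon$, then
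$$\alpha\le h_z(p_0)+s\le32a+60a/\epsilon\le b.$$
If $s\ge a+60a/\epsilon$, then
$$m-\psi(s)\le(m-60a)^+\le b-4a,$$
so $\alpha-\alpha'\le b$. In both cases $|\alpha^+-\alpha'^+|\le b$. We have therefore constructed a new stage.

*Step 5: the limit.* Repeat the construction. If some center remained free forever, the minimum of $\Phi$ would stay bounded. Then infinitely many balls would meet a compact set, which is impossible. So every center is eventually matched.

Each step changes $F$, or its inverse, only at distance at least $d(o,B_z)+a$ from $o$, where $z$ is the center chosen in Step 1. These distances tend to infinity. All the maps fix $o$ and are $e^{M\epsilon}$-bi-Lipschitz by (A). Hence the maps and their inverses are eventually constant on each compact set, and they are the identity on $B(o,a/2)$. Their limit is the required diffeomorphism. $\square$

## 4. Proof of the main theorem

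We first match single pieces of the two covers, and then glue the resulting maps along the trees.

Fix $\Psi$ as in the first part of Theorem 1. Call components $Y$ and $Y'$ of the cut surfaces *related* if $\Psi$ sends some vertex above $Y$ to a vertex above $Y'$. Define related sides in the same way, using half-edges. Three properties follow at once.

- Related sides have weights differing by at most $r$.
- If $Y$ and $Y'$ are related, then every side of either one is related to some side of the other.
- If two sides are related, then so are the opposite sides and the components that these bound.

**Lemma 9.** *Let $Y$ and $Y'$ be related. If $C$ is large enough in terms of $K$, there is a $K$-quasiconformal homeomorphism $\widehat Y\to\widehat Y'$ that sends each boundary circle, at constant speed, to a boundary circle above a related side. We may prescribe either one of the following:*

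1. *that $x\mapsto x'$, for given points within distance $r$ of the lifted thick pieces;*
2. *one orientation-preserving constant speed map between two boundary circles above related sides.*

*Proof.* Let $Z$ and $Z'$ be as in Section 2.2, and write $z\sim z'$ if their sides are related. Put
$$R_z=w(z)-c-r,\qquad a=3r+4c+\log(1/\epsilon),$$
where $\epsilon$ is small in terms of $K$. By Lemma 4, these radii define packings. Points within $r$ of the lifted thick pieces are outside the balls.

A point outside the balls is within $r+2c$ of the lifted thick piece. From there, a path of length at most $r$ reaches $\partial U_z$ for some $z$ above any given side, and $\partial U_z$ is within $r+2c$ of $B_z$. Finally, all radii exceed $200a/\epsilon^2$ if $C$ is large in terms of $\epsilon$. So the hypotheses of Theorem 6 hold.

In the first case, identify the two planes by an orientation-preserving isometry sending $x$ to $x'$, and let $o=x$. In the second case, the prescribed map has the form $\omega\mapsto\kappa\omega$ from some $\partial\Delta_z$ to some $\partial\Delta_{z'}$. Rotate the coordinate at $z'$ so that $\kappa>0$. Identify the planes by the orientation-preserving isometry that sends $z$ to $z'$ and matches the real directions of the two coordinates, and let $o=z$.

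Theorem 6 gives an $e^{2M\epsilon}$-quasiconformal map $F$ with $F(Z)=Z'$. Express it in the coordinates $\omega$ at any center and at its image. By Section 2.3 and compactness of normalized quasiconformal maps, it is uniformly close to a rotation on $\{|\omega|<3/4\}$ when $\epsilon$ is small and $C$ is large. At the prescribed center, this rotation can be taken to be the identity. The ratio $e^{\pi^2/\lambda-\pi^2/\lambda'}$ of the radii of the two caps is also close to $1$.

Apply Lemma 5 in each of the disjoint disks $U_z$. We obtain a $K$-quasiconformal map that carries caps linearly onto caps and, in the second case, has the prescribed boundary values. The changes take place within distance $O(1)$ of $Z$, so they do not affect $x$. $\square$

*Proof of Theorem 1.* For the first part, start with the piece containing $x$, and map it by Lemma 9 so that $x\mapsto x'$. This pairs its boundary circles bijectively with those of the image piece. The pieces across two paired circles are related, and the second case of Lemma 9 extends the map over them. Since the dual graphs are trees, continuing in this way gives a homeomorphism $\widehat X\to\widehat X'$. It is $K$-quasiconformal off a locally finite family of analytic curves, and hence everywhere.

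For the second part, we first note that a closed geodesic in $\widehat X$ of length at most $2$ is a multiple of a core. It is too short to cross a collar, so it lies in some $\widehat Y$. By Lemma 4, it lies in a closed unit ball of $\mathbb H$. This ball must meet a cap $\Delta_z$, since the curve is essential. Caps have diameter $O(1)$, so the ball lies in $U_z$. Thus the geodesic lies in a collar, which proves the claim.

Cores have length at most $4/3$. Hence a $K'$-quasiconformal map $f$ with $K'\le3/2$ induces a bijection between the isotopy classes of cores. This bijection preserves separation, so it is an isomorphism of the dual trees. By (1) and stability of quasigeodesics, $f$ sends each core to within $O(1)$ of the corresponding core.

It remains to recover the weights from distances. For a core $e$ bounding a piece $V$, let $m(e,V)$ be the distance from $e$ to the nearest other core bounding $V$. Let $w_V$ be the least weight of a core bounding $V$. The collars are disjoint and have half-width $w+O(1)$, so
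$$m(e,V)\ge w(e)+w_V-O(1).$$
The lifted thick piece is connected. It is covered by the closed $r$-neighborhoods of its infinitely many boundary circles of weight $w_V$. So some collar of weight $w_V$, other than the collar of $e$, comes within $2r$ of the collar of $e$. This gives $m(e,V)=w(e)+w_V+O(r)$, and therefore
$$w(e)=m(e,V)-\tfrac12\inf_{e'}m(e',V)+O(r).$$
By (1), applied to $f$ and $f^{-1}$, each number $m(e,V)$ changes by $O(r+(K'-1)W)$. So the same is true of the weights. $\square$

*Proof of Corollary 2.* Let $X$ approach a stable curve of genus $g$ with one node, and choose the pinched curve $\gamma$. The diameters of the thick pieces stay bounded. Fix $r\ge1$ larger than this bound and with $e^{-r}\le\theta$. Eventually $w(\gamma)\ge Cr$. Let $\Omega=\widehat X$, and let $U$ be the $r$-neighborhood of the thick pieces.

All edges of $\mathcal T(X)$ have the same weight, and its automorphism group is transitive on vertices. So Theorem 1 relates any two points above $U$. If $h$ is the half-width of the collar, then $\ell(\gamma)\cosh h=1$, and
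$$\operatorname{area}(X\setminus U)=2\ell(\gamma)\sinh(h-r)\le2e^{-r}\le\theta\operatorname{area}(X).\qquad\square$$

## 5. Punctured surfaces

Let $X$ have finite area and at least one cusp. Fill the punctures with cone points of order $N\ge4$, and uniformize the resulting orbifold. Then $X_N=\mathbb H\setminus Z$, where $Z$ is the preimage of the cone points. For example, if $X$ is the thrice-punctured sphere, then $Z$ is the vertex set of the tiling by equilateral triangles with angles $\pi/N$. Theorem 3 says that this one domain is asymptotically a model for $X_N$, whatever $X$ is.

*Proof of Theorem 3.* Write each cusp as $|dx+i\,dt|/t$, with $x\in\mathbb R/\frac1N\mathbb Z$. The horocycle of length $1$ is at $t_0=1/N$, and the neighborhoods $\{t>t_0/2\}$ are embedded and disjoint. The proof of Lemma 4 applies with $t$ in place of $\sin t$ and with $\lambda=1$. It shows that the inclusion $X_N\to\mathbb H$ does not increase lengths, and that
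$$B(z,\log N-c)\subset U_z\subset B(z,\log N+c).$$

Let $r$ bound the diameters of the two thick parts, and also the distance from any point of the given compact sets to them. As in Lemma 9, take $R_z=\log N-c-r$ and $a=3r+4c+\log(1/\epsilon)$, and let all centers be related. For large $N$, the hypotheses of Theorem 6 hold with
$$\epsilon=20\sqrt{\frac{\log\log N}{\log N}}.$$
Identify the planes so that the two given points coincide, and call this point $o$. The map given by Theorem 6 restricts to an $e^{2M\epsilon}$-quasiconformal homeomorphism $\mathbb H\setminus Z\to\mathbb H\setminus Z'$ that fixes $o$. $\square$

When points are prescribed, the convergence cannot be faster than logarithmic. A point $p\in X_N$ above the thick part has $d(p,Z)\ge\log N-c$. By the Schwarz lemma, a point $p'\in X_N'$ above a sufficiently short fixed horocycle has $d(p',Z')\le\log N-c-3$. A $K$-quasiconformal homeomorphism $X_N\to X_N'$ extends over the punctures to $\mathbb H$. If it sends $p$ to $p'$, then (1), applied to its inverse, gives $K\ge1+1/\log N$.

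## References

[Ahl38] L. Ahlfors, *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. 43 (1938).

[BCMT05] P. Bonfert-Taylor, R. Canary, G. Martin and E. Taylor, *Quasiconformal homogeneity of hyperbolic manifolds*, Math. Ann. 331 (2005).

[BCT14] P. Bonfert-Taylor, R. Canary and E. Taylor, *Quasiconformal homogeneity after Gehring and Palka*, arXiv:1401.3662.

[BN08] J. Behrstock and W. Neumann, *Quasi-isometric classification of graph manifold groups*, Duke Math. J. 141 (2008).

[Bow04] L. Bowen, *Weak forms of the Ehrenpreis conjecture and the surface subgroup conjecture*, arXiv:math/0411662.

[Bus92] P. Buser, *Geometry and spectra of compact Riemann surfaces*, Birkhäuser, 1992.

[GP76] F. Gehring and B. Palka, *Quasiconformally homogeneous domains*, J. Analyse Math. 30 (1976).

[KM15] J. Kahn and V. Markovic, *The good pants homology and the Ehrenpreis conjecture*, Ann. of Math. 182 (2015).

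[KwM11] F. Kwakkel and V. Markovic, *Quasiconformal homogeneity of genus zero surfaces*, J. Anal. Math. 113 (2011).

[Raf07] K. Rafi, *Thick-thin decomposition for quadratic differentials*, Math. Res. Lett. 14 (2007).

[Shi18] H. Shiga, *The quasiconformal equivalence of Riemann surfaces and the universal Schottky space*, arXiv:1807.01096.

[Vuo88] M. Vuorinen, *Conformal geometry and quasiregular mappings*, Lecture Notes in Math. 1319, Springer, 1988.

[Why99] K. Whyte, *Amenability, bilipschitz equivalence, and the von Neumann conjecture*, Duke Math. J. 99 (1999).

[Wol79] S. Wolpert, *The length spectra as moduli for compact Riemann surfaces*, Ann. of Math. 109 (1979).
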